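\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\bP{\mathbb P}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\cU{\mathcal U}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\BNL{B_{NL}}
\def\codim{\operatorname{codim}}
\def\Hom{\operatorname{Hom}}

\title{Sharp estimate of the codimension of the Noether-Lefschetz locus
for Beilinson-Hodge cycles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

M.~Green [G2] used the exactness of a Koszul complex to show that every
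component of the Noether-Lefschetz locus of surfaces of degree $d$ in $\bP^3$
has codimension at least $d-3$. For $d\geq5$, equality holds only for the
surfaces containing a line ([G3], [V]). In this paper we prove the
corresponding sharp estimate for Beilinson-Hodge cycles, in every dimension and
for a boundary with any number of components of any degrees.

For a smooth variety $U$ over $\C$, the space of Beilinson-Hodge cycles in
degree $m$ is
$$F^0H^m(U,\Q(m))=H^m(U,\Q(m))\cap F^mH^m(U,\C).$$
Beilinson's Hodge conjecture asks whether the regulator map from
$CH^m(U,m)\otimes\Q$ to this space is surjective (cf.\ [J]). The associated
Noether-Lefschetz problem was set up by Asakura and Saito [AS1]. Fix positive
integers $d_1\leq\dots\leq d_r=d$ and $e_1,\dots,e_s$, with $r,s\geq1$,
$d\geq2$ and $m=n-r\geq1$. Let $B$ be the space of tuples
$(X_1,\dots,X_r,Y_1,\dots,Y_s)$ of hypersurfaces of these degrees in $\bP^n$
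whose sum is a simple normal crossing divisor. For a point of $B$ put
\begin{equation}
X=X_1\cap\dots\cap X_r,\quad Y=Y_1\cup\dots\cup Y_s,\quad
Z_j=X\cap Y_j,\quad U=X\setminus Y.
\end{equation}
A class on $U$ is \emph{trivial} if it is a restriction from
$\bP^n\setminus Y$.

\begin{definition}[{[AS1]}]
The Noether-Lefschetz locus $\BNL\subset B$ is the set of points for which
$F^0H^m(U,\Q(m))$ contains a non-trivial class.
\end{definition}

Let $\delta$ be the least of the $d_i$ and $e_j$. The main theorem of [AS1]
gives, for each irreducible component $E\subset\BNL$,
\begin{equation}\label{old}
\codim_B(E)\geq \delta(m-1)+d_1+\dots+d_r-n .
\end{equation}
We replace this linear function of the degrees by a polynomial of degree $m$
in $d$. Put
$$N=\binom{d+m}{m}-2m-1,\qquad N'=\binom{d+m}{m+1}-\binom{d+1}{2}.$$

\begin{theorem}\label{main}
Let $E\subset\BNL$ be an irreducible component. If $d\geq m+2$, then
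$$\codim_B(E)\geq\binom{d+m}{m}-2m-1 .$$
For $d\leq m+1$ we have $\codim_B(E)\geq\min\{N,N'\}$.
\end{theorem}

As in [AS1], there is a version for other families. Let $S\to B$ be a morphism
from a smooth variety, and let $c_t$ be the codimension of the image of $T_tS$
in the piece $B_1(0)$ of the Jacobian ring of [AS1, \S1]. For $m\geq2$ this is
the invariant $c_S(\cX,\cZ)_t$ of [AS1, \S3].

\begin{corollary}\label{fam}
Assume $d\geq m+2$. If $E$ is an irreducible component of the inverse image of
$\BNL$ in $S$, then $\codim_S(E)\geq N-c_t$ for every $t\in E$.
\end{corollary}

The estimate is optimal for every $m$ and every $d\geq m+2$.

\begin{theorem}\label{sharp}
Assume $r=1$, $d\geq m+2$, $s\geq m$, and that $e_1,\dots,e_m$ divide $d$. Let
$G_j$ be an equation of $Y_j$. The points of $B$ for which $X$ has an equation
$$wA+c_1G_1^{d/e_1}+\dots+c_mG_m^{d/e_m}\qquad
(\deg w=1,\ \deg A=d-1,\ c_j\in\C)$$
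form a dense subset of a component of $\BNL$ of codimension exactly $N$.
\end{theorem}

Conversely, a component of this codimension is always defined by a condition
on a single hyperplane section.

\begin{theorem}\label{max}
Assume $r=1$, $m\geq2$ and $d\geq\max\{m+2,6\}$. Let $E\subset\BNL$ be a
component of codimension $N$. For a general point $(X,Y)\in E$ there is a
hyperplane $H$ such that every $(X',Y)\in B$ with $X'\cap H=X\cap H$, as
schemes, belongs to $E$.
\end{theorem}

The closest earlier results concern $m\leq2$. For plane curves, [AS1] obtains
the optimal bound $d-2$. For surfaces of degree $d\geq4$ in $\bP^3$ with three
planes removed, [AS2] obtains the optimal bound $\binom{d+2}{2}-5$ and lists the
components attaining it, using a theorem of Otwinowska [Ot]. The example in
Theorem~\ref{sharp} is modelled on the examples of these two papers.

Those proofs use Jacobian rings. We proceed differently. We let only $X_r$
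move and, as in Nori's connectivity theorem [N], study the total space of the
family through its projection to the ambient variety. M.~Saito's vanishing
theorem [Sa], applied in the manner of Koll\'ar [Ko], shows that logarithmic
forms on the fibers of this projection are controlled by a Koszul complex on
$\bP^{m+1}$. The linear system defining the complex may have base points. We
prove the required exactness directly. It is a special case of a conjecture of
Ein and Lazarsfeld [EL] on Veronese syzygies (see [Ke] for another partial
result).

We do not obtain the bound $N$ for all $d\leq m+1$ (cf.\ Remark~\ref{EL}). Nor
do we determine the least codimension for each multi-degree. In particular,
when $r\geq2$ and $m=1$, or when $r$ is large compared with $d$, the estimate
\eqref{old} can be the better one.

The paper is organized as follows. \S1 contains the algebraic theorem. In \S2
we extend Beilinson-Hodge cycles to logarithmic forms on the total space of a
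family. Theorem~\ref{main} and its corollary are proven in \S3,
Theorem~\ref{sharp} in \S4, and Theorem~\ref{max} in \S5.

\section{Koszul complexes of linear systems}

Put $k=m+1$ and $P=\C[x_0,\dots,x_k]$. Let $P^e$ be the space of forms of
degree $e$, and write $h(e)=\binom{k+e}{k}$ and $h'(e)=\binom{k+e-1}{k-1}$.
Thus
$$N=h'(d)-2k+1,\qquad N'=h(d-1)-\binom{d+1}{2}.$$

\begin{definition}
Let $M$ be a graded module over a graded $\C$-algebra $R$. Let $T\subset R_d$
be a subspace with basis $(t_i)$, and put $\xi=\sum t_i^*\otimes t_i$. We denote
by $K^a(T;M)_b$ the cohomology at the middle of
$$\wedge^{a-1}T^*\otimes M_{b-d}\xrightarrow{\xi\wedge}
\wedge^{a}T^*\otimes M_{b}\xrightarrow{\xi\wedge}
\wedge^{a+1}T^*\otimes M_{b+d}.$$
We call $T\subset P^d$ {\bf $j$-exact} if $K^a(T;P)_d=0$ for all $a\leq j+1$.
\end{definition}

\begin{theorem}\label{kos}
Let $T\subset P^d$ have codimension $c<N$. If $d\leq k$, assume also $c<N'$.
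Then $T$ is $k$-exact.
\end{theorem}

Let $T(-\Sigma)\subset T$ be the subspace of forms vanishing on $\Sigma$, and
note that $\xi(y)\in T^*$ is evaluation at $y$. Let
$\sigma\in\wedge^{j+1}T^*\otimes P^d$ be a cocycle. For $y$ outside the base
locus of $T$ we can write $\sigma(y)=\xi(y)\wedge\alpha_y$, where $\alpha_y$ is
a well-defined alternating form on $T(-y)$:
$$\alpha_y(t_1,\dots,t_j)=\sigma(t_0,t_1,\dots,t_j)(y)/t_0(y)
\qquad(t_0(y)\neq0).$$
It depends only on the point of $\bP^k$, and does so regularly. Put
$\phi(y,z)=\alpha_y-\alpha_z$, a form on $T(-y-z)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(1)] Let $T'\subset T$. If $K^a(T';M)_b=0$ for all $a\leq a_0$, the same
holds for $T$.
\item[(2)] If $T\subset P^d$ and $\dim T\geq a+h(b)$, then
$\wedge^aT^*\otimes P^b$ contains no non-zero cocycle.
\item[(3)] If $\dim T\geq j+2$ and $\phi(y,z)=0$ for general $y,z$, then
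$\sigma$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $\dim T/T'=1$ and use the exact sequence
$$K^{a-1}(T';M)_b\to K^a(T;M)_b\to K^a(T';M)_b.$$

Choose general points $y_i$ such that the $\xi(y_i)$ form a basis of $T^*$. Let
$(t_i)$ be the dual basis, and write $t_I=(t_i)_{i\in I}$. The value of a
cocycle on $t_I$ vanishes at $y_i$ for each $i\notin I$. This gives (2), which
is Green's vanishing theorem [G1, (3.a.1)].

For (3), define $\beta\in\wedge^jT^*$ by $\beta(t_I)=\alpha_{y_i}(t_I)$, which
is independent of $i\notin I$. After subtracting $\xi\wedge\beta$ we have
$\alpha_{y_i}=0$ for all $i$. Then $\phi(y,y_i)=0$ means
$\xi(y_i)\wedge\sigma(y)=0$. As $j+1<\dim T$, this forces $\sigma=0$.
\end{proof}

The next lemma starts the induction.

\begin{lemma}\label{base}
Let $2\leq e\leq d$ and $(k,e)\neq(2,2)$. Let $I=(x_0,x_1)^{d-e}\subset P$.
Then $T=I_d$ is $k$-exact.
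\end{lemma}

\begin{proof}
Take $\sigma$ as above with $j\leq k$. The base locus of $T$ has codimension
$\geq2$, which settles the case $j=0$. Let $j\geq1$ and
$g_1,\dots,g_j\in I_{d-1}$. The function $\alpha_y(g_1l_1,\dots,g_jl_j)$ on the
smooth variety
$$\{(y,l_1,\dots,l_j)\in\bP^k\times(P^1)^j\mid l_i(y)=0\text{ for all }i\}$$
is regular outside codimension $2$, hence everywhere. The projection to
$(P^1)^j$ is proper and surjective with connected fibers, so the function
descends to a multilinear function of the $l_i$. We obtain an alternating
$j$-form $\Theta$ on $I_{d-1}\otimes P^1$.

We have $I_{d-1}\cdot P^1(-y)=T(-y)$ when $x_0(y)\neq0$, as one checks on
monomials at $y=(1:0:\dots:0)$. So it suffices to show that $\Theta$ descends
to $T$. The syzygies of $I$ are generated in degree $d-e+1<d$. Hence the kernel
of $I_{d-1}\otimes P^1\to T$ is spanned by the elements
$$\rho(g;l,l')=gl\otimes l'-gl'\otimes l\qquad(g\in I_{d-2}).$$
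The number $\Theta(\rho(g;l,l'),g_2\otimes l_2,\dots,g_j\otimes l_j)$ vanishes
if $l,l',l_2,\dots,l_j$ have a common zero. This finishes the proof for $j<k$.
For $j=k$ it shows that
\begin{equation}\label{det}
\Theta(\rho(g;l,l'),g_2\otimes l_2,\dots,g_k\otimes l_k)
=\lambda(g;g_2,\dots,g_k)\det(l,l',l_2,\dots,l_k)
\end{equation}
for a multilinear function $\lambda$. We show $\lambda=0$.

Suppose $e\geq3$. For $g\in I_{d-3}$ we have
$$\rho(gl_2;l,l')+\rho(gl;l',l_2)+\rho(gl';l_2,l)=0.$$
On inserting this in \eqref{det}, the last two determinants vanish. Thus
$\lambda(gl_2;g_2,\dots,g_k)=0$, and the products $gl_2$ span $I_{d-2}$.

Suppose $k\geq3$. We compute
$$\Theta(\rho(g;l,l'),\rho(g';l_3,l_2),g_3\otimes l_3,\dots,g_k\otimes l_k)$$
in two ways. Expanding the second argument gives
$\lambda(g;g'l_3,g_3,\dots,g_k)\det(l,l',l_2,\dots,l_k)$. Expanding the first
argument and applying \eqref{det} to the second gives $0$, because $l_3$ occurs
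twice in each determinant. The products $g'l_3$ span $I_{d-1}$, so again
$\lambda=0$.
\end{proof}

Recall that $T$ is \emph{Borel-fixed} if it is spanned by a set of monomials
which is stable under replacing a factor $x_i$ by $x_l$ with $l<i$. For such
$T$, let $A_e$ be the set of monomials $u$ of degree $e$ in $x_1,\dots,x_k$
with $x_0^{d-e}u\in T$. Put $a_e=|A_e|$ and
$\overline T=T\cap\C[x_0,\dots,x_{k-1}]$.

\begin{lemma}\label{step}
Let $T$ be Borel-fixed with $x_0^{d-1}x_k\in T$ and $a_e\geq2k$ for
$2\leq e\leq d$. If $\overline T$ is $(k-1)$-exact on $\bP^{k-1}$, then $T$ is
$k$-exact.
\end{lemma}

\begin{proof}
Take $\sigma$ with $j\leq k$. By Lemma~\ref{basic}(3) we must show $\phi=0$.
Since $x_0^d,x_1^d\in T$, a general line $\ell$ misses the base locus. A
regular function on $\ell$ is constant, so
\begin{equation}\label{line}
\phi(y,z)\text{ restricts to zero on }T(-\ell)\qquad(y,z\in\ell).
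\end{equation}

Let $H$ be a general hyperplane. It is a translate of $\{x_k=0\}$ by the Borel
group, so $T|_H$ is equivalent to $\overline T$. For $t\in T(-H)$, the
contraction $\iota_t\sigma|_H$ is a cocycle of exterior degree $j$. It is a
coboundary by the assumption and Lemma~\ref{basic}(1). Hence
\begin{equation}\label{hyp}
\iota_t\phi(y,z)=0\qquad(y,z\in H,\ t\in T(-H)).
\end{equation}

Set $x_0=1$. Then $T$ is a translation invariant space of polynomials on
$\C^k$, containing the space $L$ of all polynomials of degree $\leq1$. For
general $y,z$, the map $T(-y-z)\to T/L$ is surjective with kernel $L(-y-z)$. By
\eqref{hyp} we may therefore regard $\phi(y,z)$ as an element of
$\wedge^j(T/L)^*$. For general $o,y,z$, the map $T(-o-y-z)\to T/L$ is still
surjective. It follows that
$$\phi(y,z)=f(y)-f(z),\qquad f(y):=\phi(y,o),$$
and it remains to show that the rational map $f$ is constant.

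Move a general point to the origin by a translation, and let $f'(v)$ be the
derivative of $f$ there in the direction $v\in\C^k$. Identify $T/L$ with
$\bigoplus_{e\geq2}\langle A_e\rangle$. By \eqref{line}, for general $v$ we have
$f'(v)(t_1,\dots,t_j)=0$ whenever the $t_i$ are homogeneous and vanish at $v$.

Take general vectors $v_1,\dots,v_{2k}$. They impose independent conditions on
each $\langle A_e\rangle$. So each $\langle A_e\rangle$ has a basis every member
of which is non-zero at no more than one $v_i$. For any $j$ members
$t_1,\dots,t_j$ of these bases, the linear function
$v\mapsto f'(v)(t_1,\dots,t_j)$ vanishes at $2k-j\geq k$ of the $v_i$, and so
is zero. Thus $f'=0$.
\end{proof}

\begin{lemma}\label{borel}
Let $k\geq3$. If $T$ is Borel-fixed with $x_0^{d-1}x_k\in T$ and $a_e\geq2k$
for $2\leq e\leq d$, then $T$ is $k$-exact.
\end{lemma}

\begin{proof}
Let $k=3$. As $a_d\geq6$, the set $A_d$ contains $x_1^{d-2}x_3^2$ or
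$x_1^{d-3}x_2^3$. In the first case $T$ contains the system of
Lemma~\ref{base} with $(k,e)=(3,2)$, and Lemma~\ref{basic}(1) applies. In the
second case $\overline T$ contains the system with $(k,e)=(2,3)$. So it is
$2$-exact, and Lemma~\ref{step} applies.

Let $k\geq4$. By induction and Lemma~\ref{step}, it suffices to find $2k-2$
monomials of $A_e$ not divisible by $x_k$. This is clear if at most two are
divisible by $x_k$. Otherwise $A_e$ contains $u_1x_k,u_2x_k,u_3x_k$, where
$$u_1=x_1^{e-1},\qquad u_2=x_1^{e-2}x_2,\qquad
u_3=x_1^{e-2}x_3\ \text{ or }\ x_1^{e-3}x_2^2.$$
It then contains the $3k-6\geq2k-2$ distinct monomials $u_ix_l$ with
$i\leq l<k$.
\end{proof}

\begin{lemma}\label{count}
Let $k\geq3$.
\begin{enumerate}
\item[(1)] If $d\geq k+1$, then $N\leq N'$, with equality only for
$(k,d)=(3,4)$.
\item[(2)] Let $T$ be Borel-fixed of codimension $c$, with $c\leq N$ and
$c<N'$. If $T$ is not $k$-exact, then $c=N$ and $x_0P^{d-1}\subset T$.
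\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $N'-N=\frac{d-k}{k}h'(d)-\binom{d+1}{2}+2k-1$. For $k=3$ this is
$0$ if $d=4$, is $4$ if $d=5$, and is clearly positive if $d\geq6$. For
$k\geq4$ and $d\geq5$ we use
$$\frac{h'(d)}{k}-\binom{d+1}{2}\geq\frac14\binom{d+3}{3}-\binom{d+1}{2}
=\frac{(d^2-1)(d-6)}{24}\geq-1.$$

(2) If $x_0^{d-2}x_3x_k\notin T$, every monomial of $T$ divisible by $x_k$ lies
in $x_k\C[x_0,x_1,x_2]$, which gives $c\geq N'$. Hence $x_0^{d-2}x_3x_k\in T$.
Therefore $x_0^{d-1}x_k\in T$ and $a_2\geq3k-3\geq2k$.

The divisors of degree $i$ of a member of $A_{i+1}$ lie in $A_i$. Counting the
pairs $(u,x_l)$, $u\in A_{i+1}$, with weight the exponent of $x_l$ in $u$, we
get $(i+1)a_{i+1}\leq(k+i)a_i$. Suppose $a_e\leq2k-1$ for some $3\leq e<d$.
Then
$$a_{e+1}\leq(2k-1)(k+3)/4<h'(3)\leq h'(e).$$
Since $(k+i)/(i+1)\leq h'(i)/h'(i-1)$, we get $a_{i+1}<h'(i)$ for $e\leq i<d$.
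Hence
$$\dim T<h(e-1)+(2k-1)+\sum_{i=e}^{d-1}h'(i)=h(d-1)+2k-1=h(d)-N,$$
a contradiction. Lemma~\ref{borel} now gives $a_d\leq2k-1$. Together with
$\dim T\geq h(d-1)+2k-1$ this proves (2).
\end{proof}

Now we prove Theorem~\ref{kos}. The subspaces which are not $k$-exact form a
closed $\mathrm{GL}_{k+1}$-stable subset of the Grassmannian. By Borel's fixed
point theorem we may assume that $T$ is Borel-fixed. For $k\geq3$ we apply
Lemma~\ref{count}. For $k=2$ we have $a_d\geq4$, so $x_1^{d-3}x_2^3\in T$, and we
apply Lemmas~\ref{base} and \ref{basic}(1). \qed

\begin{remark}\label{EL}\rm
The group $K^a(T;P)_d$ embeds in the Veronese syzygy group
$K_{p,1}(\bP^k,\cO(d))$ with $p=\dim T-a$, when $p\geq1$. The conjecture of [EL]
predicts that the latter vanishes for $p\geq h(d-1)+k-1$. This would remove the
condition $c<N'$ from Theorem~\ref{kos}, and hence give the bound $N$ in
Theorem~\ref{main} for all $d$.
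\end{remark}

\section{Logarithmic forms on the total space of a family}

For a smooth variety $M$ put
$\Lambda^i(M)=H^0(\overline M,\Omega^i(\log D))$, where $\overline M$ is a
smooth compactification with simple normal crossing boundary $D$. We use the
following results of Deligne [D]. This space is independent of $\overline M$
and functorial in $M$. Its elements are closed, and it maps isomorphically onto
$F^iH^i(M,\C)$. In particular an exact logarithmic form is zero. Pull-back and
residue maps are strict for the Hodge filtration.

We also use the theorem of Brosnan, Pearlstein and Schnell [BPS]: the locus of
Hodge classes of an admissible variation of mixed Hodge structure on a
quasi-projective variety is a countable union of algebraic varieties, each
finite over the base. The trivial classes form a local subsystem. So each
component of $\BNL$ is the image under a finite map of a variety carrying a
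flat family of non-trivial Beilinson-Hodge cycles.

Now fix all the hypersurfaces except $X_r$. Put
$$W=X_1\cap\dots\cap X_{r-1},\qquad R=\bigoplus_aH^0(W,\cO(a)),$$
with $W=\bP^n$ if $r=1$. Then $\dim W=k$. We consider the following situation.
\begin{description}
\item[(2-1)] $S$ is a smooth connected affine variety and $t\mapsto F_t$ is a
morphism $S\to R_d$. Each divisor $\{F_t=0\}\subset W$ is smooth and transversal
to $Y$. The map $\C\oplus T_tS\to R_d$ given by $F_t$ and its differential is
injective, with image $T_t$.
\end{description}
Let $\cX\subset W\times S$ be the divisor $F=0$. Put
$\cZ=\cX\cap(Y\times S)$ and $\cU=\cX\setminus\cZ$, with projection
$g:\cU\to S$. For $J\subset\{1,\dots,s-1\}$ put
$$\omega_J=\bigwedge_{j\in J}d\log(G_j^{e_s}/G_s^{e_j}).$$
By [AS1, Lemma 2.3], the $\omega_J$ with $|J|=b$ span $H^b(U_t,\C)$ for $b<m$,
and span $H^b(W\setminus Y,\C)$ for $b\leq m$.

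\begin{lemma}\label{lift}
Let $(\gamma_t)_{t\in S}$ be a flat family of Beilinson-Hodge cycles of degree
$m$ on the fibers $U_t$. After shrinking $S$, there is
$\widetilde\omega\in\Lambda^m(\cU)$ with $\widetilde\omega|_{U_t}=\gamma_t$ for
all $t$.
\end{lemma}

\begin{proof}
By strictness it suffices to lift $\gamma$ to $H^m(\cU,\C)$. For $|J|<m$, let
$\cZ_J\subset\cX$ be the set of points which lie over $Y_j$ exactly for
$j\in J$. Shrink $S$ so that each $\cZ_J$ contains a finite \'etale cover of
$S$. Then $H^*(S,\C)\to H^*(\cZ_J,\C)$ is injective.

Suppose $\sum_{|J|<m}\omega_J\cup g^*z_J=0$, and let $J$ be maximal with
$z_J\neq0$. The iterated residue along $\cZ_J$ shows that $z_J$ pulls back to
zero there, a contradiction. So there is no such relation. By the same argument
on a fiber, $R^bg_*\C$ is constant with basis $(\omega_J)_{|J|=b}$ for $b<m$.

Thus, in the Leray spectral sequence of $g$, the sum
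$\bigoplus_{a\geq2}E_2^{a,m+1-a}$ injects into the second step of the Leray
filtration of $H^{m+1}(\cU,\C)$. Comparing dimensions, we see that no non-zero
differential arrives at these terms. So all the differentials leaving $E^{0,m}$
vanish.
\end{proof}

\section{Hodge theoretic implication of Koszul exactness}

Choose a finite linear projection $\pi:W\to\bP^k$. It makes $P$ a subring of
$R$. The key result is the following.

\begin{theorem}\label{key}
In the situation {\rm(2-1)}, assume for all $t$ that $T_t$ has codimension
$\leq N$ in $R_d$ and that $T_t\cap P^d$ is $k$-exact. Then every flat family of
Beilinson-Hodge cycles of degree $m$ on the $U_t$ is trivial.
\end{theorem}

First we deduce Theorem~\ref{main}. Fix a point of $E$, and let $E_0$ be a
component of the subset of $E$ on which only $X_r$ varies. Its image in
$\bP(R_d)$ has codimension at most $\codim_B(E)$. By \S2 there is a family
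(2-1), dominant over this image, which carries non-trivial Beilinson-Hodge
cycles. The codimension of $T_t\cap P^d$ in $P^d$ is at most $\codim_B(E)$. If
the asserted bound failed, Theorem~\ref{kos} would contradict
Theorem~\ref{key}. \qed

\medbreak
To deduce Corollary~\ref{fam}, choose equations $F_i,G_j$ for the family near
$t$. Let $\Gamma$ be the group of linear changes of coordinates and invertible
homogeneous substitutions $F_i\mapsto\sum a_{il}F_l$,
$G_j\mapsto c_jG_j+\sum b_{jl}F_l$. It preserves $U$ and its trivial classes up
to isomorphism. By definition, $B_1(0)$ is the space of all tuples of equations
modulo the tangent space to the $\Gamma$-orbit. So, adding $c_t$ linear
parameters, we get a map $\Gamma\times S\times\C^{c_t}\dashrightarrow B$ which is
smooth near $(1,t,0)$. It sends $\Gamma\times E\times0$ into $\BNL$. Hence
$\codim_S(E)+c_t\geq N$. \qed

\medbreak
The proof of Theorem~\ref{key} rests on a Lefschetz property of the fibers
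$S_x=\{t\in S\mid F_t(x)=0\}$ of $\cX\to W$. They are smooth for general
$x\in W$.

\begin{theorem}\label{lef}
Let the assumption be as in Theorem~\ref{key}, and let $0\leq i\leq m$. There is
a dense affine open subset $S^\circ\subset S$ such that, for general $x\in W$,
each element of $\Lambda^i(S_x)$ agrees on $S_x\cap S^\circ$ with an element of
$\Lambda^i(S^\circ)$.
\end{theorem}

We need a preliminary.

\begin{lemma}\label{saito}
Let $q:M\to W$ be a morphism of smooth projective varieties, $D\subset M$ a
simple normal crossing divisor, and $a\geq0$. Let
$\cG\subset q_*\Omega^a_M(\log D)$ be the subsheaf of closed forms $\theta$ with
$q^*\Omega^1_W\wedge\theta=0$. Then $\cG$ is coherent, and $H^p(W,\cG(l))=0$ for
$p,l>0$.
\end{lemma}

\begin{proof}
We use three facts from the theory of mixed Hodge modules.
\begin{enumerate}
\item[(i)] The filtered right $\mathcal D$-module $\omega_M(*D)$ underlies a
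mixed Hodge module. It is resolved by the complex with terms
$\Omega^b_M(\log D)\otimes\mathcal D_M$, whose $F_p$ is
$\Omega^b_M(\log D)\otimes F_{p+b}\mathcal D_M$ ([Sa, 3.11], [MP, \S3]).
\item[(ii)] Projective direct images are strict, and their cohomology modules
underlie mixed Hodge modules ([Sa, 2.14]).
\item[(iii)] If a filtered right $\mathcal D$-module $\mathcal M$ underlies a
mixed Hodge module on $W$ and $F_{p-1}\mathcal M=0$, then $F_p\mathcal M$
tensored with an ample line bundle has no higher cohomology ([Sa, 2.33], [P]).
\end{enumerate}
By (i), the direct image of $\omega_M(*D)$ is, up to shift, $Rq_*$ of the
complex $\Omega^\bullet_M(\log D)\otimes q^*\mathcal D_W$. In local coordinates
$y_\nu$ on $W$, its differential sends $\theta\otimes1$ to
$d\theta\otimes1+\sum dy_\nu\wedge\theta\otimes\partial_\nu$. The subcomplex
$F_{-a}$ begins with $\Omega_M^a(\log D)$, and $F_{-a-1}$ begins one degree
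later. By (ii), the cohomology module $\mathcal M$ in degree $a$ has
$F_{-a-1}\mathcal M=0$ and $F_{-a}\mathcal M=\cG$. Now apply (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lef}]
\emph{Step 1.} Choose a smooth projective compactification $q$ of
$W\times S\to W$ in which the complement $D$ of $(W\times S)\setminus\cX$ is a
simple normal crossing divisor. Let $\cG$ be as in Lemma~\ref{saito} with
$a=k+i+1$. On $W\times S$, a local section of $\cG$ has the form
$\nu\wedge\beta$. Here $\nu$ is a local generator of $\omega_W$, and $\beta$ is
an $(i+1)$-form in the $S$-direction, closed in that direction. By generic
smoothness and base change, the fiber of $\cG\otimes\omega_W^{-1}$ at a general
$x$ is $\Lambda^{i+1}(S\setminus S_x)$.

Consider the graded $R$-module $M=\bigoplus_b\Hom(\cG,\omega_W(b))$. We claim
\begin{equation}\label{van}
M_b=0\ \ (b<0),\qquad K^a(T_t;M)_0=K^a(T_t;M)_d=0\ \ (a\leq k+1).
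\end{equation}
Put $\cF=(\pi_*\cG)(k+1)$. By Serre duality, $M=\bigoplus_b\Hom(\cF,\cO(b))$ as
a $P$-module. Lemma~\ref{saito} gives $H^p(\bP^k,\cF(l))=0$ for $p>0$ and
$l\geq-k$. So $\cF$ is $0$-regular, hence globally generated, and any non-zero
map $\cF\to\cO$ splits. Write $\cF=\cO^u\oplus\cF'$ with $\Hom(\cF',\cO)=0$.
Then $H^k(\cF'(-k-1))=0$, so $\cF'(-1)$ is also $0$-regular and globally
generated. Therefore
$$M=P^u\oplus M',\qquad M'\subset P(-1)^v$$
for some $v$. The space $T'=T_t\cap P^d$ is $k$-exact and has dimension at least
$h(d-1)+2k-1\geq h(d-1)+k+1$. By Lemma~\ref{basic}(2), \eqref{van} holds for
$T'$. By Lemma~\ref{basic}(1), it holds for $T_t$.

\emph{Step 2.} We show that, for general $x$, the residue of any
$\beta\in\Lambda^{i+1}(S\setminus S_x)$ is a restriction from $\Lambda^i(S)$.

Let $\widehat S=\C^*\times S$ and $\widehat F(\tau,t)=\tau F_t$. The
$R_d$-valued $1$-form $d\widehat F$ identifies the tangent space at $(\tau,t)$
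with $T_t$, and becomes $\xi$ under this identification. For a local section
$\nu\wedge\beta$ of $\cG$, the form
$$d\widehat F\wedge\beta=F\,d\tau\wedge\beta+\tau\,d_SF\wedge\beta$$
is regular, because $\nu\wedge\beta$ has a logarithmic pole along $\cX$. This
construction is $\cO_W$-linear. So it defines an $(i+2)$-form $\sigma$ on
$\widehat S$ with values in $M_d$, satisfying $d\widehat F\wedge\sigma=0$ and
$d\sigma=0$.

Since $i+2\leq k+1$, \eqref{van} gives a unique regular $(i+1)$-form $\chi$ on
$\widehat S$ with values in $M_0$ such that $\sigma=d\widehat F\wedge\chi$. It is
$\C^*$-invariant by uniqueness. Also $d\widehat F\wedge d\chi=0$, so $d\chi=0$ by
\eqref{van}. Hence the contraction $\iota\chi$ with $\tau\partial/\partial\tau$
is closed.

Now evaluate at a general $x$ and at $\beta\in\Lambda^{i+1}(S\setminus S_x)$. We
get a scalar form $\chi_\beta$ with
$d\widehat F(x)\wedge(\beta-\chi_\beta)=0$. Contracting, we find
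$$\beta=\chi_\beta-d\log\widehat F(x)\wedge\iota\chi_\beta.$$
Setting $\tau=1$, we see that the residue of $\beta$ is the restriction of a
closed form on $S$. By strictness it is the restriction of an element of
$\Lambda^i(S)$.

\emph{Step 3.} Over a dense open subset of $W$, the Gysin maps
$H^i(S_x,\C)\to H^{i+2}(S,\C)$ form a morphism from a local system to a constant
one. So their image is independent of $x$. Take $o$ in this subset and put
$S^\circ=S\setminus S_o$. The image then restricts to zero on $S^\circ$. By the
Gysin sequence and strictness, each element of $\Lambda^i(S_x)$ agrees on
$S_x\cap S^\circ$ with the residue of an element of
$\Lambda^{i+1}(S^\circ\setminus S_x)$. It remains to apply Step~2 to $S^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Take $\widetilde\omega$ as in Lemma~\ref{lift}. Over the generic point of $W$,
consider the $m$-forms on $\cX$ with logarithmic poles at infinity, and filter
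them by the number of factors from $\Omega^1_W$. The graded pieces embed in the
tensor products of $\Omega^{m-i}_{\C(W)}$ with the spaces of logarithmic
$i$-forms on the generic fiber of $\cX\to W$. By Theorem~\ref{lef}, after
shrinking $S$ the leading term of such a form is that of an element of
$\Omega^{m-i}_{\C(W)}\otimes\Lambda^i(S)$. Subtracting these elements for
$i=m,m-1,\dots,0$ in turn, we obtain
$$\widetilde\omega=\Psi|_{\cX},\qquad \Psi=\sum_{i=0}^m\Psi_i,\qquad
\Psi_i\in\Omega^{m-i}_{\C(W)}\otimes\Lambda^i(S).$$
In particular $\gamma_t=\Psi_0|_{U_t}$ for general $t$. It suffices to show that
the $\Psi_i$ have no poles as sections of
$\Omega_W^{m-i}(\log Y)\otimes\Lambda^i(S)$. Indeed $\Psi_0$ then lies in
$\Lambda^m(W\setminus Y)$, which is spanned by the $\omega_J$.

Suppose there is a pole along a prime divisor $D\subset W$. We will show that
\begin{equation}\label{small}
\dim(T_t|_D)\leq m+1\quad\text{for general }t.
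\end{equation}
As $\dim D=m$, we have $\dim(R_d|_D)\geq\binom{d+m}{m}$. So \eqref{small}
contradicts $\codim T_t\leq N$.

We may assume that $F_t|_D\neq0$ for general $t$. Near a general point of $D$,
trivialize $\cO(d)$ and let $z$ be an equation of $D$. Let $p\geq1$ be the order
of the pole of $\Psi$. Since $\widetilde\omega$ is a regular section of
$\Omega^m_{\cX}(\log\cZ)$, we have
$$dF\wedge z^p\Psi\equiv0\pmod{(F,z)}$$
in $\Omega^{m+1}_{W\times S}(\log(Y\times S))$. Let $i$ be the largest index for
which $z^p\Psi_i$ is non-zero modulo $z$, and consider the terms with $i+1$
differentials from $S$. We obtain a holomorphic family of non-zero elements
$\beta_x\in\Lambda^i(S)$, for $x$ in a small ball in $D$, such that
\begin{equation}\label{reg}
\eta_x:=d\log F(x)\wedge\beta_x\ \text{ is regular on }S.
\end{equation}
Being logarithmic on $S\setminus S_x$, the form $\eta_x$ lies in the finite
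dimensional space $\Lambda^{i+1}(S)$. Differentiate with respect to a coordinate
on the ball:
$$\eta_x'-d\log F(x)\wedge\beta_x'=d\big(F'(x)/F(x)\big)\wedge\beta_x.$$
On $S\setminus S_x$ the left side is logarithmic and the right side is exact. So
both vanish, and $\beta'_x$ again satisfies \eqref{reg}.

By iteration and Taylor expansion, \eqref{reg} holds with $\beta_x$ replaced by
a fixed $\beta\neq0$. For this choice the last equation gives $\eta'_x=0$. Thus
$$d\log\big(F(x)/F(y)\big)\wedge\beta=0$$
for all $x,y$ in the ball. A non-zero $i$-form is annihilated by at most $i$
independent covectors. Hence, for general $t$, the evaluations at the points of
the ball span a subspace of $T_t^*$ of dimension at most $i+1$. The ball is
Zariski dense in $D$, so \eqref{small} follows.
\end{proof}

\section{Case of hypersurfaces}

In this section we prove Theorem~\ref{sharp}. Here $n=k$. Fix $Y$, take
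$w,A,c_j$ general, and write $Q_j=c_jG_j^{d/e_j}$ and
$F=wA+Q_1+\dots+Q_m$. By Theorem~\ref{main} it suffices to show the following
two lemmas.

\begin{lemma}
The hypersurface $X=\{F=0\}$ is smooth and transversal to $Y$, and these
hypersurfaces form a family of codimension $N$.
\end{lemma}

\begin{proof}
For fixed $w$ they form a linear system with the finite base locus
$\{w=G_1=\dots=G_m=0\}$. At a base point, $dF\equiv A\,dw$ modulo
$dG_1,\dots,dG_m$, and $A\neq0$. Bertini's theorem now gives the first
assertion.

The differential of $(w,A,c)\mapsto F$ has image
$wP^{d-1}+AP^1+\langle Q_1,\dots,Q_m\rangle$. Since $w,A,Q_1,\dots,Q_m$ is a
regular sequence, this has codimension $\binom{d+m}{m}-(m+1)-m=N$.
\end{proof}

\begin{lemma}
Put $u_j=-Q_j/Q_m$. The form
$$\omega=d\log(w^d/Q_m)\wedge d\log u_1\wedge\dots\wedge d\log u_{m-1}$$
is a non-trivial Beilinson-Hodge cycle on $U$.
\end{lemma}

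\begin{proof}
Consider the smooth variety
$$M=\{ab=u_1+\dots+u_{m-1}-1\}\subset\C^2\times(\C^*)^{m-1}$$
and the form $\omega_0=d\log a\wedge d\log u_1\wedge\dots\wedge d\log u_{m-1}$.
It is regular on $M$. Indeed $a$ is a unit if $m=1$, and for $m\geq2$ we have
$da\wedge du_1\wedge\dots\wedge du_{m-1}
=a\,da\wedge db\wedge du_2\wedge\dots\wedge du_{m-1}$.

The divisor $\{a=0\}$ is a complement of hyperplanes in an affine space. Its
cohomology is generated by the $d\log u_j$ (Brieskorn [Br]), and these extend to
$M$. As the divisor is principal, its Gysin map vanishes. So $H^m(M)$ injects
into the cohomology of $\{a\neq0\}=(\C^*)^m$, and hence
$[\omega_0]\in H^m(M,\Q(m))$.

The finite \'etale cover $\{x\in\C^{n+1}\mid[x]\in U,\ Q_m(x)=1\}$ of $U$ maps
to $M$ by $(w,A,u_j)$. On it, $\omega$ equals $d$ times the pull-back of
$\omega_0$. So $\omega$ is regular on $U$ and its class lies in $H^m(U,\Q(m))$.
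It is logarithmic, so it is a Beilinson-Hodge cycle.

A trivial class has the same iterated residue at all points of
$Z_1\cap\dots\cap Z_m$. Let $\kappa=\pm\prod_{j\leq m}(d/e_j)$ be the residue of
$d\log Q_m\wedge d\log Q_1\wedge\dots\wedge d\log Q_{m-1}$. At the points where
$A=0$ and $w\neq0$, the residue of $\omega$ is $-\kappa$. At the points where
$w=0$ and $A\neq0$, the identity
$$w^d/Q_m=(u_1+\dots+u_{m-1}-1)^d\,Q_m^{d-1}/A^d$$
on $X$ shows that it is $(d-1)\kappa$. Both kinds of points occur, so $\omega$ is
not trivial.
\end{proof}

\section{Components of maximal dimension}

In this section we prove Theorem~\ref{max}. Thus $n=k\geq3$ and
$d\geq\max\{k+1,6\}$. Let $E_Y\subset P^d$ be the cone over a component of a
general fiber of $E$ over the space of the $Y$'s. Let $T$ be its tangent space
at a general point $F$. Then $\codim T\leq N$. By Theorems~\ref{key} and
\ref{kos}, $T$ is not $k$-exact and has codimension exactly $N$.

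\begin{lemma}
There is a linear form $w\neq0$ with $wP^{d-1}\subset T$.
\end{lemma}

\begin{proof}
The generic initial subspace of $T$ for the reverse lexicographic order is a
Borel-fixed limit of translates of $T$ ([Ei, \S15.9]). So it is not $k$-exact,
and it contains $x_0x_k^{d-1}$ by Lemma~\ref{count}. A form with this initial
monomial is divisible by $x_k^{d-1}$. Hence, for general $l\in P^1$, there is
$0\neq w(l)\in P^1$ with $w(l)l^{d-1}\in T$. We may choose $w$ to be a rational
function of $l$.

Regard $w$ as a vector field on $P^1$. Regard $T^\perp$ as a space of forms of
degree $d$ on $P^1$, by $f(l)=\langle f,l^d\rangle$. Then $T^\perp$ consists of
first integrals of $w$. In particular $w$ is not radial.

Take a general $p\in P^1$ and a linear hyperplane $\Pi\ni p$ not containing
$w(p)$. Let $C\subset T^\perp$ consist of the forms whose restriction to $\Pi$
has multiplicity $d$ at $p$. The assumption on $d$ gives
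$\binom{d+k-3}{k-2}\geq2k$, so
\begin{equation}\label{cone}
\dim C\geq N-h'(d-1)=\binom{d+k-2}{k-2}-2k+1>\binom{d+k-3}{k-3}.
\end{equation}
Each $f\in C$ has multiplicity $d$ along the trajectory of $w$ through $p$. The
points of multiplicity $d$ form a linear subspace, so $C\subset\mathrm{Sym}^dL_p$,
where $L_p$ is the $(k-1)$-dimensional space of linear functions vanishing at
$p$ and $w(p)$.

If $C$ had transcendence degree less than $k-1$, a general linear hyperplane of
$L_p^*$ would dominate the image of $L_p^*\to C^*$. Then $C$ would restrict
injectively to that hyperplane, contrary to \eqref{cone}. So the elements of
$L_p$ are algebraic over $\C(C)$, and are therefore first integrals of $w$.
Varying $p$, we find $k$ independent linear first integrals. Hence $w$ has
constant direction, which proves the lemma.
\end{proof}

We have $\dim(T/wP^{d-1})=2k-1$ and $h'(d-1)\geq3k$. So $w$ is unique up to a
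scalar, and we may choose it as a regular function of $F$ on an open subset of
$E_Y$. For $g\in P^{d-1}$, the vector field $\partial_g:F\mapsto w(F)g$ is
tangent to $E_Y$. Hence
$$[\partial_{g_1},\partial_{g_2}]
=(\partial_{g_1}w)g_2-(\partial_{g_2}w)g_1\in T.$$
The $g_1$ with $\partial_{g_1}w\in\C w$ form a subspace of codimension at most
$k$, and for these $(\partial_{g_2}w)g_1\in T$. If
$\partial_{g_2}w\notin\C w$ for some $g_2$, it follows that
$\dim(T/wP^{d-1})\geq h'(d-1)-k\geq2k$, which is false.

So the hyperplane $H=\{w=0\}$ is constant along the trajectories of every
$\partial_g$. These trajectories are therefore lines, and $F+wP^{d-1}$ lies in
the closure of $E_Y$. As $E$ is closed in $B$, this completes the proof of
Theorem~\ref{max}. \qed

\end{document}
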